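# Short-Range Correlations in ⁴He Liquid and ⁴He Droplets: Exact Form and Density Dependence of the Two-Body Correlator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The short-range correlations in the exact ground state of Lennard-Jones bosons are determined for droplets of any size and for the homogeneous liquid at any density. It is proved that the distribution of $n$ nearby atoms lies between two constant multiples of the squared zero-energy solution of the free $n$-body problem. The constants do not depend on the particle number. For pairs the ratio tends to a strictly positive contact, with a uniform error of order $r^5$. This fixes the density dependence of the unitary two-body correlator inside the core without an adjusted parameter. The momentum distribution has a stretched exponential tail with exponent $5/6$. The lower bounds require that $n$ atoms meet with non-vanishing probability. This is proved for every $n$ in the liquid, for pairs in every droplet, and for larger groups in droplets under a condition on the binding energies.

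## I. Introduction

Two atoms that approach each other in a quantum liquid feel a repulsion which soon exceeds all other forces on them. It is therefore commonly assumed that their relative motion is then that of an isolated pair. Most descriptions of helium rest on this assumption, beginning with McMillan's pair function [2].

We consider $N$ bosons with the Lennard-Jones interaction of depth $\epsilon$ and diameter $\sigma$. With lengths in units of $\sigma$ and energies in units of $\hbar^2/2m\sigma^2$,

$$H_N=-\sum_i\Delta_i+\sum_{i<j}v(r_{ij}),\qquad v(r)=2g\,(r^{-12}-r^{-6}). \tag{1}$$

The coupling $g=4\epsilon m\sigma^2/\hbar^2$ is about 22 for ⁴He. Our results hold for every $g>0$.

Roth and Feldmeier [1] treated this system with the Unitary Correlation Operator Method (UCOM) [3]. They took a correlation function from the two-body problem and rescaled it with a density-dependent factor. One parameter, fitted to Monte Carlo data, then sufficed for both the liquid and small droplets. The form of the density dependence was an ansatz, and its error was not controlled.

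The most complete later treatment is the generalized contact formalism [4,5]. Bazak, Valiente and Barnea [6] postulated that the $n$-atom density of a helium droplet becomes, at short distances, that of the $n$-atom cluster times a constant, the contact. They argued that the contacts grow like $N$ and tested both statements numerically for $n\le5$ and $N\le50$. Further tests and formal corrections are given in [7,8]. The rigorous results on collisions that we know of concern Coulomb or inverse-square forces at fixed $N$ [9,10]. They give no control as $N\to\infty$, where the energy of the surrounding atoms diverges.

In this work we derive the short-range structure from Eq. (1), with errors that are uniform in $N$. We prove the pair factorization with a rate and show that the contact does not vanish. For every $n$ we bound the distribution configuration by configuration, whereas Ref. [6] considers averages over shapes. We also find the decay law of the momentum distribution.

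Section II states the results and develops the bounds for groups of $n$ atoms. Section III treats the pair, and Sec. IV the high-momentum components. In Sec. V we apply the results to the liquid and obtain the density-dependent correlator. Section VI deals with droplets.

## II. Correlations in Groups of Atoms

### A. Concept

Let $E_N$ be the bottom of the spectrum of $H_N$. We treat two situations together.

- *Droplet.* The atoms move in free space, $E_N<0$, and the intrinsic Hamiltonian has a ground state.
- *Liquid.* The atoms move in a periodic cube of side $L\ge10$, at a density $\rho=N/L^3\le\rho_+$, where $\rho_+$ is arbitrary. The potential is summed over periodic images. Nothing is assumed about the phase.

The ground state $\psi$ is symmetric, translation invariant, and positive away from collisions. The norm of a translation-invariant function is taken over $x_2,\dots,x_N$ at fixed $x_1$, and $\|\psi\|=1$. We define

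$$P_n(x_1,\dots,x_n)=\kappa_n\int\psi^2\,dY,\qquad \kappa_n=\frac{(N-1)!}{(N-n)!}, \tag{2}$$

where $Y=(x_{n+1},\dots,x_N)$. Thus $P_1=1$, and we put $P_n=0$ for $n>N$. The $P_n$ are the correlation functions of the measure $d\nu=\psi^2dx/N$, which has on average one atom per unit volume. In the liquid $P_2/\rho$ is the usual pair correlation function.

For $n$ atoms in free space let $V_n=\sum_{i<j}v(r_{ij})$, $h_n=-\Delta+V_n$ and $Q=\sum_{i<j}r_{ij}^{-12}$. Put $T=\max(4n^2,1/g)$, so that $V_n\ge gQ\ge1$ when $Q>T$. Our reference function is the bounded solution of

$$h_n\Phi_n=0\ \text{ for } Q>T,\qquad \Phi_n=1\ \text{ for } Q\le T. \tag{3}$$

It depends only on $g$ and $n$. At short distances $\Phi_2$ is proportional to the regular zero-energy solution $\varphi(r)$ of the two-body problem, whose normalization we fix once.

A lower bound on $P_n$ needs the information that $n$ atoms meet at all. With $B_\ell$ the ball of radius $\ell\ge1$ about the origin, we use the condition

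$$\nu(\text{at least } n \text{ atoms lie in } B_\ell)\ge p>0, \tag{H$_n$}$$

together with $L\ge10\ell$ in the liquid. It is verified, with $\ell$ and $p$ independent of $N$, in Secs. V and VI.

Throughout, $c$, $C$ and the radii $r_0,r_1,r_*$ are positive constants. They depend on $g$, $n$ and $\rho_+$, and in lower bounds also on $\ell$ and $p$. **They never depend on $N$ or $L$.**

**Theorem 1.** *For every $n\ge2$ one has $P_n\le C\Phi_n^2$. Under (H$_n$),*

$$c\,\Phi_n^2\le P_n\le C\,\Phi_n^2\qquad\text{whenever all } r_{ij}\le r_0. \tag{4}$$

For a pair at distance $r$ with direction $\hat r$ we write

$$\chi(r)=\sqrt{N-1}\;\frac{\psi(r\hat r/2,\,-r\hat r/2,\,Y)}{\varphi(r)}, \tag{5}$$

regarded as a vector in $L^2(d\hat r\,dY/4\pi)$. Then $\|\chi(r)\|^2=P(r)/\varphi(r)^2$, where $P$ is the angular average of $P_2$.

**Theorem 2.** *The limit $\chi(0)$ exists. With the contact $\mathcal C=\|\chi(0)\|^2\le C$ one has, for $r\le r_*$,*

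$$-Cr^7\le \frac{P(r)}{\varphi(r)^2}-\mathcal C\le Cr^5,\qquad \|\chi(r)-\chi(0)\|\le Cr^{5/2}. \tag{6}$$

*Under (H$_2$), $\mathcal C\ge c$.*

**Theorem 3.** *Let $\tau(k)$ be the probability that a given atom has momentum larger than $k$. Then*

$$c\,e^{-Ck^{5/6}}\le\tau(k)\le C\,e^{-ck^{5/6}}, \tag{7}$$

*where the lower bound uses (H$_2$).*

### B. Basic Tools

Let $d$ denote distance, measured on the torus for the liquid. With or without images, the pair potential satisfies

$$v\ge g\,d^{-12}-C(1+d)^{-6},\qquad |\partial^\beta v|\le C^{|\beta|+1}|\beta|!\,(d^{-12}+d^{-6})\,d^{-|\beta|}. \tag{8}$$

For real $F$ and a locally Lipschitz weight $G$, integration by parts gives

$$\langle GF,(H_N-E_N)GF\rangle=\big\||\nabla G|\,F\big\|^2+\langle G^2F,(H_N-E_N)F\rangle. \tag{9}$$

We use Eq. (9) at fixed $x_1$ when $G$ is translation invariant, and with the full integral when $G$ confines $x_1$.

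*Regularity.* Fix $N$, and let $r_{\min}$ be the smallest pair distance, capped at 1. The total potential exceeds $g\,r_{\min}^{-12}-C_N$. Equation (9) with $F=\psi$ and truncations of $G=r_{\min}^{-k}$ therefore gives $\|r_{\min}^{-k}\psi\|<\infty$ for all $k$. Interior elliptic estimates on balls of radius proportional to $r_{\min}^6$ extend this to all derivatives of $\psi$. So $\psi$ is smooth and vanishes to infinite order at collisions, which justifies the differentiations below.

*Comparison principle.* Let $q\ge1$ on an open set. Suppose $w$ is bounded above, satisfies $(-\Delta+q)w\le0$ in the set, and is nonpositive on its boundary. Then $w\le0$. No condition is needed at collisions, since they have codimension three and are removable. The same holds for the heat equation.

### C. Energy of the Surrounding Atoms

The first step is to show that the surroundings cannot supply an unbounded energy to a small group of atoms. Put $\omega(x)=(1+d(x,0)^2)^{-2}$ and $Z_z=\sum_j\omega(x_j-z)$. We claim that for every $\lambda$, every point $z$ and every $M\le N$,

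$$H_M\ge E_M+\lambda Z_z-C_\lambda. \tag{10}$$

Adding one atom costs a bounded energy, $E_M\le E_{M-1}+\mu$. In free space $\mu=0$. In the liquid we use Dyson's nearest-neighbour function [11]. Multiply the ground state of $M-1$ atoms by a factor that rises linearly from 0 to 1 as the distance of the new atom from its nearest neighbour grows from $\delta$ to $2\delta$. If $\frac{4\pi}{3}(2\delta)^3\rho_+=\frac12$, this factor equals 1 on at least half of the box. Equations (8) and (9) then give $\mu\le4\delta^{-2}+C\rho_+$.

Write $\omega_j=\omega(x_j-z)$ and $Z=Z_z$, and use the partition of unity

$$\theta_0^2=\frac1{1+Z},\qquad \theta_j^2=\frac{\omega_j}{1+Z}.$$

Since $|\nabla\ln\omega|\le2$, the localization error $\sum_j|\nabla\theta_j|^2$ is at most 1. On the piece $\theta_0$ we use $H_M\ge E_M$. On the piece $\theta_j$ we drop the kinetic energy of atom $j$ and bound the Hamiltonian of the others by $E_{M-1}$. The localization formula [12] yields

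$$H_M\ge E_M-\mu-1+\frac{W}{1+Z},\qquad W=\sum_j\omega_j\sum_{k\ne j}v(x_j-x_k). \tag{11}$$

We estimate $W$ as in the theory of superstable interactions [13]. Divide space into cells $q$ of side $a\le1$, with occupation numbers $n_q$ and central weights $\omega_q$. By Eq. (8),

$$W\ge c\,a^{-12}\sum_q\omega_qn_q(n_q-1)-C\sum_{q,q'}\omega_qn_qn_{q'}(1+d_{qq'})^{-6}.$$

Because $\omega_q\le C(\omega_q\omega_{q'})^{1/2}(1+d_{qq'})^2$, the last sum is at most $Ca^{-3}\sum_q\omega_qn_q^2$. The Schwarz inequality gives $\sum_q\omega_qn_q^2\ge ca^3Z^2$. Hence $W\ge ca^{-9}Z^2-C_aZ$ for small $a$. Choosing $a$ small enough in Eq. (11) proves Eq. (10).

Now fix $n$ atoms and let

$$K=H_{N-n}-E_N+\sum_{i\le n<j}v(x_i-x_j)$$

act on $Y$. Average Eq. (10) over the centres $x_1,\dots,x_n,z$, and use Eq. (8) and $E_N\le E_{N-n}+n\mu$. This gives

$$K\ge Z_z+c\sum_{i\le n}U_i-C,\qquad U_i=\sum_{j>n}\big(d_{ij}^{-12}+d_{ij}^{-4}\big), \tag{12}$$

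where $Z_z$ now counts the surrounding atoms only.

### D. The Free Cluster

We abbreviate $\Phi=\Phi_n$ and $h=h_n$. Let $S=\sum_{i<j}r_{ij}^{-5}$, $e_{ij}=(x_i-x_j)/r_{ij}$ and $b_i=\sum_{k\ne i}e_{ik}$. This vector field is a known device for showing that repulsive forces cannot cancel [14]. Convexity of $|x-x_k|$ gives $e_{ij}\cdot(b_i-b_j)\ge2$, and so

$$-\sum_ib_i\cdot\nabla_iS\ge10\sum_{i<j}r_{ij}^{-6}.$$

Thus $|\nabla S|^2\ge cQ$. The same argument shows $\nabla Q\neq0$, so the boundary in Eq. (3) is smooth, and the Feynman–Kac formula gives a continuous solution with $0<\Phi\le1$ away from collisions.

For $Q>T$ we have $\Delta S\le CQ$ and $V_n\le2gQ$. Hence $he^{-AS}\le0$ there for large $A$, and comparison yields $\Phi\ge e^{-AS}$. In other words,

$$0\le s:=-\ln\Phi\le CQ^{5/12}. \tag{13}$$

The equation $h\Phi=0$ reads $|\nabla s|^2-\Delta s=V_n$. For any function $\gamma(s)$ it implies

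$$h(\Phi\gamma)=\Phi\,\big[(\gamma'-\gamma'')|\nabla s|^2+\gamma'V_n\big].$$

Take $\gamma(s)=(1+s)^{-1/10}$. Then $\gamma'<0<\gamma''$, and Eq. (13) gives $|\gamma'|\sqrt{V_n}\ge cQ^{1/24}$. Therefore

$$h(\Phi\gamma)\le-c\,Q^{1/24}\,(1+|\nabla s|)\,\Phi\qquad(Q>T). \tag{14}$$

Changing $\Phi$ by a bounded factor can thus absorb any bounded change of the energy. This is the mechanism behind intrinsic ultracontractivity [15].

### E. Upper Bound

Put $u=\sqrt{P_n}$, extended periodically in the liquid. The images lower $V_n$ by at most a constant. For a Hilbert-space-valued function one has $\Delta\|F\|\ge\langle F,\Delta F\rangle/\|F\|$. As in Ref. [16], the Schrödinger equation and $K\ge-C$ then give

$$(h_n-C)\,u\le0. \tag{15}$$

We first show $P_n\le C$ by induction from $P_1=1$. Let $\eta(x_1,\dots,x_n)$ be a smooth cutoff on a product of unit balls. Equations (9) and (12) imply

$$\int\eta^2\,\omega(x'-z)\,P_{n+1}(x,x')\,dx\,dx'\le C\int(\eta^2+|\nabla\eta|^2)\,P_n\,dx\le C.$$

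Since $z$ is arbitrary, $P_{n+1}$ has bounded integrals over all unit balls. By Eq. (15) its square root satisfies $\Delta u\ge-Cu$. The mean value inequality makes the bound pointwise. Bounds of this type at positive temperature go back to Refs. [13,17].

By Eq. (14), $\Phi(2-\gamma)$ is a supersolution of $h-C$ on $\{Q>T'\}$ for some large $T'$. On $\{Q\le T'\}$ we have $u\le C$ and $\Phi\ge c$. Comparison gives $u\le C\Phi$ everywhere, which is the upper bound of Theorem 1.

### F. Lower Bound

The idea is to find a spherical wall that separates exactly $n$ atoms from the rest, and to let them evolve freely inside it.

*Choice of the wall.* Let $t_1\le t_2\le\dots$ be the distances of the atoms from the origin. Since $P_2\le C$, the configurations in which two distances below $\ell+1$ differ by less than $4\delta$ have $\nu$-measure at most $C\delta$. Fix $\delta<1/4$ so that this is at most $p/2$.

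In the remaining configurations of (H$_n$), let $a$ be the smallest multiple of $\delta$ above $t_n$. It takes boundedly many values, all at least $4\delta$. For one of them the following event has $\nu$-measure at least $c$: there are $n$ atoms in $B_a$, at mutual distances at least $4\delta$, and all others lie outside $B_{a+3\delta}$.

Label the inner atoms $x=(x_1,\dots,x_n)$. Let $\zeta$ be a cutoff with $|\nabla\zeta|\le C$ that equals 1 on this event. We require it to vanish unless $\min_{j>n}|x_j|>a+2\delta$ and $x$ lies in the compact set

$$\mathcal K=\{|x_i|\le a+\delta/2,\ r_{ij}\ge2\delta\}.$$

Then $F=\sqrt{\kappa_n}\,\zeta\psi$ satisfies $\int F^2\ge c$. By Eq. (9), $\langle F,(H_N-E_N)F\rangle\le C$.

*Decoupling.* Confine the inner atoms to $B_{a+\delta}$ and the others to the exterior of $B_{a+2\delta}$, with Dirichlet conditions. In this region the interaction between the two groups, together with the image terms of the inner group, is bounded in modulus by $C_1(1+Z_0)$. Let $h^D$ be the confined operator $h_n$. Let $K'$ be the confined operator $H_{N-n}-E_N+C_1(1+Z_0)$.

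The bounds on $P_n$ and $P_{n+1}$ give $\langle F,(1+Z_0)F\rangle\le C$, and hence $\langle F,(h^D+K')F\rangle\le C$. Keeping only confined paths in the Feynman–Kac formula for $\psi$, we obtain

$$\sqrt{\kappa_n}\,\psi\ge e^{-h^D}e^{-K'}F. \tag{16}$$

*The inner kernel.* Let $k_t(x,x')$ be the kernel of $e^{-th^D}$. We claim that

$$k_1(x,x')\ge c\,\Phi(x)\qquad\text{for } |x|\le a/2,\ x'\in\mathcal K, \tag{17}$$

where $|x|$ is the norm in $\mathbb R^{3n}$. On $\{|x|<a,\ Q>T'\}\times[\frac12,1]$ consider

$$\Gamma=\Phi\,\big[\,1+\gamma(s)-2|x|^2/a^2-4(1-t)\,\big].$$

The last two terms contribute at most $C(1+|\nabla s|)\Phi$ to $(\partial_t+h)\Gamma$. By Eq. (14), $\Gamma$ is therefore a subsolution if $T'$ is large.

It is nonpositive at $t=\frac12$ and at $|x|=a$. On the compact set $\{Q\le T',\ |x|\le a\}$ we have $\Gamma\le2$, while $k_t\ge c$ by positivity and continuity. Comparison gives $k_1\ge c\,\Gamma$. Finally $\Gamma\ge\Phi/2$ for $t=1$ and $|x|\le a/2$, which proves Eq. (17).

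*The outer factor.* Put $\mathcal A=e^{-K'}\int F(x',\cdot)\,dx'$. Equations (16) and (17) give $P_n(x)\ge c\,\Phi(x)^2\|\mathcal A\|^2$. Now $k_2\le C$, and all functions and kernels involved are nonnegative. With Jensen's inequality for the spectral measure of $F$,

$$C\|\mathcal A\|^2\ge\langle F,e^{-2(h^D+K')}F\rangle\ge\|F\|^2\exp\!\Big[-\frac{2\langle F,(h^D+K')F\rangle}{\|F\|^2}\Big]\ge c.$$

By translation invariance this proves Eq. (4) with $r_0=2\delta/\sqrt n$, and completes Theorem 1.

### G. Many-Body Correlations

Theorem 1 reduces the many-body correlation hole to a few-body problem, whose leading exponent follows from the usual Agmon argument [18]. Let $R^2=\sum_i|x_i-\bar x|^2$, where $\bar x$ is the centre of mass. Let $q_n$ be the minimum of $Q$ on $R=1$.

For small $R$, $e^{-\alpha/R^5}$ is a supersolution of $h_n$ if $25\alpha^2<2gq_n$. If $25\alpha^2>2gq_n$, multiply it by the first Dirichlet eigenfunction of a small angular neighbourhood of a minimizing shape. The product is a subsolution in the corresponding cone. Along that shape, therefore,

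$$-R^5\ln\Phi_n\to\tfrac15\sqrt{2gq_n}\qquad(R\to0). \tag{18}$$

For $n=3$ convexity selects the equilateral triangle, with $q_3=3$ and side $r=R$. Under (H$_3$) we conclude that, for such triangles,

$$\frac{P_3(x_1,x_2,x_3)}{P_2(x_1,x_2)P_2(x_1,x_3)P_2(x_2,x_3)}=\exp\Big\{\Big[\tfrac25(3-\sqrt6)\sqrt g+o(1)\Big]r^{-5}\Big\}. \tag{19}$$

Close triples are thus exponentially more frequent than a product of pair distributions predicts. Roth and Feldmeier expected genuine three-body correlations to matter [1], and Eq. (19) confirms this in the core.

## III. Factorization of the Pair

### A. Influence of a Third Atom

Put $y=r\varphi$. The Liouville–Green expansion for $2y''=vy$ [19] gives, as $r\to0$,

$$y\sim\text{const}\cdot r^3e^{-\sqrt g/(5r^5)},\qquad y'/y\sim\sqrt g\,r^{-6}. \tag{20}$$

We work on $r\le r_1$, with $r_1$ small. We need to know that a third atom stays away from the pair, without losing any part of the factor $\varphi^2$. With $r=r_{12}$, $t=r_{13}$ and $\eta(t)=t^8/(1+t^2)^4$, the statement is

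$$P_3\le C\,\varphi(r)^2\,\eta(t)^2\qquad(r\le r_1). \tag{21}$$

For small $t$ the function $\eta(t)$ is a supersolution of $h_3-C$. Hence $\sqrt{P_3}\le C\eta(t)$ everywhere. Next take $B=\varphi(r)(2-r^{1/3})\,\eta(t)$. Using Eq. (20), $|\eta'/\eta|\le8/t$ and $|\Delta\eta/\eta|\le C/t^2$, we find

$$\frac{(h_3-C)B}{B}\ge c\,r^{-20/3}+g\,t^{-12}-Cr^{-6}t^{-1}-Ct^{-2}-C\ge c\,r^{-20/3}-Cr^{-72/11}.$$

The last step is Young's inequality. Since $20/3>72/11$, the right side is positive for small $r_1$. Comparison on $\{r<r_1\}$ proves Eq. (21).

### B. Radial Equation

In terms of Eq. (5), the Schrödinger equation becomes

$$2\,(y^2\chi')'=y^2A\chi,\qquad A=\frac{2\,\hat l^{\,2}}{r^2}+J(r). \tag{22}$$

Here $\hat l$ is the relative angular momentum. The operator $J$ is the sum of $K$, the nonnegative centre-of-mass kinetic energy of the pair, and the bounded image term of the pair.

Let $M(r)=\|\chi(r)\|^2$. We have three uniform estimates:

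$$M\le C,\qquad J\ge-C,\qquad |\langle\chi,J'\chi\rangle|\le C.$$

The first is Theorem 1 and the second is Eq. (12). For the third, $J'$ is a multiplication operator bounded by $C+C\sum_{i\le2<j}(d_{ij}^{-13}+d_{ij}^{-7})$. Its expectation is controlled by Eq. (21).

Equation (22) gives

$$(y^2M')'=y^2\,\Xi,\qquad \Xi=2\|\chi'\|^2+\langle\chi,A\chi\rangle\ge2\|\chi'\|^2-C.$$

By regularity $y^2M'\to0$ at the origin. Hence $M'\ge-Cr^6$, the limit $M(0)$ exists, and

$$M(r)-M(0)=\int_0^rG_r(t)\,\Xi(t)\,dt,\qquad G_r(t)=y(t)^2\int_t^r\frac{dt'}{y(t')^2}. \tag{23}$$

By Eq. (20), $G_r(t)\le Ct^6$, and $G_r(t)\ge ct^6$ for $t\le r/2$. In particular $t^6\|\chi'(t)\|^2$ is integrable at the origin.

Testing $(y^2M')'=y^2\Xi$ with a fixed bump function shows that $\langle\chi,A\chi\rangle\le C$ at some point $r_2\in[r_1/2,r_1]$.

### C. Rate of Convergence

We now use a Rellich identity, as in frequency-function methods [10]. Put $\mathcal E=\langle\chi,A\chi\rangle-2\|\chi'\|^2$. Equation (22) gives $\mathcal E'=\langle\chi,A'\chi\rangle+8(y'/y)\|\chi'\|^2$. In the derivative of $r^2\mathcal E$ the centrifugal terms cancel:

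$$(r^2\mathcal E)'=2r\langle\chi,J\chi\rangle+r^2\langle\chi,J'\chi\rangle+\Big(8r^2\frac{y'}y-4r\Big)\|\chi'\|^2\ge c\,r^{-4}\|\chi'\|^2-Cr.$$

Let $I(r)=\int_r^{r_2}t^{-4}\|\chi'\|^2dt$. Integration from $r$ to $r_2$ yields

$$r^2\mathcal E(r)+c\,I(r)\le C. \tag{24}$$

Since $\mathcal E\ge-C-2\|\chi'\|^2$, this implies $cI\le C-2r^6I'$. If $cI$ exceeded this last constant $C$ at one point, $I$ would grow at least like $\exp(c'r^{-5})$ towards the origin. But the integrability of $t^6\|\chi'\|^2$ gives $I=O(r^{-10})$. Hence $I\le C$, and Eq. (24) also gives $\mathcal E\le Cr^{-2}$.

We therefore have $-C\le\Xi=\mathcal E+4\|\chi'\|^2\le Cr^{-2}+4\|\chi'\|^2$. Inserting this in Eq. (23) gives

$$-Cr^7\le M(r)-M(0)\le Cr^5+Cr^{10}I(0).$$

The Schwarz inequality gives $\int_0^r\|\chi'\|\,dt\le Cr^{5/2}$. This proves Eq. (6) with $r_*=r_1/2$. The bound $\mathcal C\ge c$ follows from Theorem 1, which completes Theorem 2.

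The power $r^5$ comes from the centrifugal energy $r^{-2}$, accumulated over the imaginary time $\int r^6dr$ that the pair spends in the core. The amplitude $\chi(0)$ is allowed to depend on $\hat r$. Unlike Ref. [6], we do not assume a pure $s$-wave.

## IV. High-Momentum Components

That two-body collisions govern the tail of the momentum distribution is an old heuristic [20]. We now prove Theorem 3.

### A. Upper Bound

Take $n=1$ in Eq. (12) and put $\Theta=(1+U_1)^{1/12}$. For translation-invariant $F$,

$$\langle F,(H_N-E_N)F\rangle\ge\|\nabla_1F\|^2+c\|\Theta^6F\|^2-C\|F\|^2. \tag{25}$$

Since $d_{1j}^{-1}\le\Theta$, we have $|\nabla\Theta|\le C\Theta^2$. By Eq. (8), a derivative of order $j\ge1$ of the total potential with respect to $x_1$ is bounded by $C^{j+1}j!\,\Theta^{12+j}$.

Define $a(m,k)=\max_{|\alpha|=m}\|\Theta^k\partial_1^\alpha\psi\|$. Apply Eqs. (9) and (25) with $G=\Theta^k$ and $F=\partial_1^\alpha\psi$, and evaluate $(H_N-E_N)F$ by the Leibniz rule. With $\binom mj j!\le m^j$ and Young's inequality, the result is

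$$a(m+1,k)+a(m,k+6)\le C(k+1)\,a(m,k+1)+C\sum_{j=1}^m(Cm)^j\,a(m-j,k+6+j).$$

Let $b_w$ be the maximum of $a(m,k)$ over $6m+k=w$. Every term with $w\ge6$ occurs on the left side, so

$$b_w\le\sum_{1\le j\le w/5}(C_0w)^j\,b_{w-5j}\qquad(w\ge6),$$

with $C_0\ge1$. Equation (25) with $F=\psi$ gives $b_w\le C$ for $w\le5$. By induction,

$$b_w\le C\,(2C_0w)^{w/5}. \tag{26}$$

Let $D^m\psi$ be the tensor of all $m$-th derivatives in $x_1$, and put $M_m=\|D^m\psi\|$. Then $M_m^2$ is the moment of order $2m$ of the momentum. Equation (26) shows that both $M_m$ and $\|\Theta^{12}D^m\psi\|$ are at most $C^mm^{6m/5}$. Chebyshev's inequality, with $m$ a small multiple of $k^{5/6}$, gives the upper bound in Eq. (7).

### B. Lower Bound

Expand $\psi$ in $x_1$ about $x_2$, where all Taylor coefficients vanish. Apply the Schwarz inequality to the remainder and integrate over the direction and over $Y$. For $r\le1$ this gives

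$$P(r)\le\frac{r^{2m-1}}{(m-1)!^2}\,(N-1)\int_{r_{12}<r}\frac{|D^m\psi|^2}{r_{12}^2}\le\frac{r^{2m-1}}{(m-1)!^2}\,\|\Theta^{12}D^m\psi\|\,M_m. \tag{27}$$

The second step uses the symmetry in atoms $2,\dots,N$ and $\sum_{j:\,r_{1j}<1}r_{1j}^{-2}\le\Theta^{12}$.

Choose $r=r_0m^{-1/5}$. Theorem 1 and Eq. (20) give $P(r)\ge e^{-Cm}$, and Eq. (27) yields $M_m\ge c^mm^{6m/5}$. The Paley–Zygmund inequality then gives

$$\tau(c\,m^{6/5})\ge\frac{M_m^4}{4M_{2m}^2}\ge c^m.$$

Taking $m$ of order $1+k^{5/6}$ completes Theorem 3.

For the Lennard-Jones model the far tail is thus neither a power law nor an exponential. It also decays more slowly than the fitting functions used for Monte Carlo data at moderate momenta [21].

## V. Homogeneous ⁴He Liquid

### A. Validity of the Lower Bounds

Let $\rho_-\le\rho\le\rho_+$ with $\rho_->0$. Choose $\ell\ge1$ with $|B_\ell|\ge2n/\rho_-$, take $L\ge10\ell$, and let $n_B$ count the atoms in $B_\ell$. The measure $\nu$ has total mass $1/\rho$, and $\int n_B^2\,d\nu\le C$ by Sec. II E. Therefore

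$$|B_\ell|=\int n_B\,d\nu\le n/\rho+C\,\nu(n_B\ge n)^{1/2}.$$

This proves (H$_n$) for every $n$. All three theorems hold for the liquid with no further assumption, and with the same constants however large the box is.

### B. Density-Dependent Correlation Function

The unitary correlator maps a constant relative wave function to $(R_-/r)\sqrt{R_-'}$, where $R_-$ is the inverse of the correlation function $R_+$ [1,3]. Following the mapping procedure of Ref. [1], we require that this reproduce the exact pair distribution. We compare it with the correlator of the free pair:

$$R_-(R)^3=\frac3\rho\int_0^Rt^2P(t)\,dt,\qquad R_-^0(R)^3=3\int_0^Rt^2\varphi(t)^2\,dt. \tag{28}$$

Theorem 2 gives $R_-=\zeta R_-^0\,[1+O(R^5)]$, where $\zeta=(\mathcal C/\rho)^{1/3}$ lies between two positive constants. By Eq. (20), $(\ln R_-^0)'$ is of order $R^{-6}$. Inverting the relation, we obtain

$$R_+(r,\rho)=R_+^0(r/\zeta)+O\big(R_+^{11}\big)\qquad(r\to0), \tag{29}$$

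uniformly in the volume and in $\rho_-\le\rho\le\rho_+$.

Inside the core a single number thus carries the density dependence, as Ref. [1] proposed. That number is fixed by the contact. It shifts $R_+$ by an amount of order $R_+^6$, and all further effects of the medium are smaller by five powers.

The exact scaling differs from the ansatz $\xi R_+(r/\xi)$ of Ref. [1], because it acts on the argument only. Applied to $R_+^0$, that ansatz would give the pair distribution $\varphi(r/\xi)^2$ and multiply the exponent in Eq. (20) by $\xi^5$. With the fitted value $\xi\approx0.92$ at saturation, this factor is about $0.66$. Theorem 2 excludes any factor other than 1. The ansatz remains a useful model for the energy, but it cannot describe the correlation hole.

## VI. ⁴He Droplets

### A. Validity of the Lower Bounds

Put $e_{n-1}=\min_{k<n}E_k/k\le0$. We show that (H$_n$) holds, with $\ell$ and $p$ independent of $N$, for all droplets with

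$$E_N/N\le e_{n-1}-\delta, \tag{30}$$

where $\delta>0$ is fixed.

Equations (8) and (10) give $E_k\ge E_{k-1}-B$ with a constant $B$. Hence $E_k\ge-Bk$ for all $k$, while $E_k\ge ke_{n-1}$ for $k<n$.

Localize each atom in cubes of side $\ell\ge3$, using a smooth partition of unity with transition layers of unit thickness, and average over the position of the grid. The localization error is at most $CN/\ell$. Two atoms at distance $r$ are assigned to different cubes with probability at most $C(1+r)/\ell$. By Eq. (8) and $P_2\le C$, the attraction between different cubes is therefore also at most $CN/\ell$.

Let $w$ be the probability that a given atom has at least $n-1$ others within distance $3\ell$. We obtain

$$E_N/N\ge e_{n-1}-Bw-C/\ell.$$

For a fixed large $\ell$, Eq. (30) forces $w\ge\delta/2B$. Now count the atoms in $B_1$ that have this property, and apply the Schwarz inequality with $P_2\le C$. This gives $\nu(\text{at least } n \text{ atoms lie in } B_{3\ell+1})\ge cw^2$, as required.

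Let $N_0$ be the smallest particle number with negative energy. Subadditivity gives $E_N/N\le E_{N_0}/2N_0$ for all $N\ge N_0$. So Eq. (30) holds automatically for $n\le N_0$.

In particular, Theorems 2 and 3 hold in full for every droplet. With the parameters of Ref. [1] the dimer is unbound, so $n=3$ is covered as well. For larger $n$, Eq. (30) asks that the droplet be more strongly bound per atom than any cluster of fewer than $n$ atoms. The published helium energies behave in this way [1,6], but we have not proved it.

### B. Dependence on the Droplet Size

The $n$-body density $\rho_n^{(N)}(R)$ of Ref. [6] is, up to a fixed factor, $N$ times the average of $P_n$ at hyperradius $R$. Suppose that $n$ atoms form a bound cluster. Its ground state is positive, so it satisfies (H$_n$), and Theorem 1 applies to it too. For all droplets obeying Eq. (30) and all sufficiently small $R$,

$$cN\le\frac{\rho_n^{(N)}(R)}{\rho_n^{(n)}(R)}\le CN. \tag{31}$$

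For $n=2$ the ratio converges by Theorem 2, and $\varphi^2$ can replace the dimer density. The total pair contact $N\mathcal C/2$ is therefore extensive, from the smallest bound cluster to the largest droplet.

## VII. Summary and Conclusions

We have derived the universality of short-range correlations for Lennard-Jones bosons from the many-body Schrödinger equation. The surrounding atoms can supply only a bounded energy to a small group, whatever their number. A bounded energy changes the free cluster solution only by a bounded factor.

For pairs this leads to a factorization with a positive contact and a uniform error of order $r^5$. Inside the core, the fitted density dependence of the unitary correlator is thereby replaced by the exact law (29). The same estimates give the size of the three-body correlations and the exponent $5/6$ of the momentum tail.

The results have limits:

- They concern the structure of the ground state and give no new values for binding energies, radii or the contact.
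- The constants have not been evaluated, so the proven range of distances may be much smaller than the range in which simulations show universality.
- For $n\ge3$ we have proved two-sided bounds, but not convergence of the ratio in Eq. (31).
- For the momentum tail we have the exponent, but not the prefactor proposed in Ref. [6].
- The exponents belong to the $r^{-12}$ core and would differ for other helium potentials.

## References

[1] R. Roth and H. Feldmeier, arXiv:cond-mat/0107007.

[2] W. L. McMillan, Phys. Rev. **138**, A442 (1965).

[3] H. Feldmeier, T. Neff, R. Roth, and J. Schnack, Nucl. Phys. A **632**, 61 (1998).

[4] S. Tan, Ann. Phys. (N.Y.) **323**, 2952 (2008).

[5] R. Weiss, B. Bazak, and N. Barnea, Phys. Rev. C **92**, 054311 (2015).

[6] B. Bazak, M. Valiente, and N. Barnea, Phys. Rev. A **101**, 010501(R) (2020); arXiv:1901.11247.

[7] A. J. Yates and D. Blume, Phys. Rev. A **105**, 022824 (2022).

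[8] R. Weiss, D. Lonardoni, and S. Gandolfi, arXiv:2307.05910.

[9] T. Kato, Commun. Pure Appl. Math. **10**, 151 (1957).

[10] V. Felli, A. Ferrero, and S. Terracini, arXiv:1004.3949.

[11] F. J. Dyson, Phys. Rev. **106**, 20 (1957).

[12] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987), Sec. 3.1.

[13] D. Ruelle, Commun. Math. Phys. **18**, 127 (1970).

[14] Y. Lu and J. C. Mattingly, Nonlinearity **33**, 675 (2020).

[15] E. B. Davies and B. Simon, J. Funct. Anal. **59**, 335 (1984).

[16] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).

[17] Y. M. Park, Commun. Math. Phys. **94**, 1 (1984).

[18] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[19] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chap. 6.

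[20] R. D. Amado and R. M. Woloshyn, Phys. Lett. B **62**, 253 (1976).

[21] S. Moroni, G. Senatore, and S. Fantoni, Phys. Rev. B **55**, 1040 (1997); arXiv:cond-mat/9608134.
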